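\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ogr}{\mathcal{O}_{d,k}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[On simple elementary groups]{On the type of simple elementary locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

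\begin{document}

\begin{abstract}
Elementary groups are the totally disconnected locally compact groups built from profinite and discrete groups.
The open subgroup $\ogr$ of the Neretin group is a topologically simple example.
We prove that no infinite topologically simple elementary group is of type I.
If such a group is an increasing union of compact open subgroups, then its C*-algebra has no nonzero type I ideal.
The regular representation cannot always detect this: we construct such a group whose regular representation is a direct sum of irreducible representations.
\end{abstract}

\maketitle

\section{Introduction}
E. Thoma proved that a countable discrete group is of type I exactly when it is virtually abelian (\cite{th}).
For non-discrete groups, P.-E. Caprace, M. Kalantar and N. Monod conjectured that a group of type I has a cocompact amenable subgroup (\cite{ckm}).
Their work and that of C. Houdayer and B. Morando (\cite{hm}) determine which closed non-amenable groups of automorphisms acting minimally on a locally finite tree are of type I.
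As \cite{ckm} points out, the conjecture says nothing about amenable groups, for which the type I problem is far from understood.

Many non-discrete topologically simple groups are amenable.
Examples are the groups of G. Willis (\cite{wi}), infinite matrix groups over finite fields (\cite{grw}), and the open subgroup $\ogr$ of the Neretin group.
Answering a question from \cite{clm}, R. Arimoto showed by means of central sequences that $\ogr$ is not of type I (\cite{ar}).
Morando then found a sufficient condition for a group von Neumann algebra to be a factor, and deduced that $L(\ogr)$ is the hyperfinite II$_\infty$ factor (\cite{mo}).

We show that Arimoto's conclusion depends on only two features of $\ogr$.
It is topologically simple, and it is elementary in the sense of P. Wesolek (\cite{we}; see Section 2.3).
Unless stated otherwise, locally compact groups are second countable and totally disconnected.

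\begin{main}\label{A}
An infinite, topologically simple, elementary group is not of type I.
\end{main}

The group $\mathrm{PSL}_2(\mathbb{Q}_p)$ shows that the word ``elementary'' cannot be deleted.
The essential case is that of locally elliptic groups, which are the increasing unions of compact open subgroups.
For them we prove more.

\begin{main}\label{B}
Let $G$ be an infinite, topologically simple, locally elliptic group.
Then $C^*(G)$ has no nonzero type I ideal.
\end{main}

In \cite{ar}, in \cite{mo} and for discrete simple groups, the failure of the type I property is visible in the regular representation.
This is not so in general.

\begin{main}\label{C}
There is an infinite, topologically simple, locally elliptic group $G$ such that $L(G)$ is a direct sum of type I factors.
\end{main}

Non-simple groups with completely reducible regular representation have long been known, including some which are not of type I (\cite{bt}).

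To prove Theorem \ref{B}, we approximate $G$ by finite almost simple groups.
This adapts the covers which O. Kegel introduced for simple locally finite groups (\cite{ke}).
A type I ideal would bound certain multiplicities in these finite groups, and we show that no such bound holds.
The argument depends on the classification of finite simple groups.
Theorem \ref{A} is reduced to Theorem \ref{B} by induction on Wesolek's decomposition rank.

\section{Preliminaries}
\subsection{Operator algebras}
Our references for C*-algebras are \cite{di} and \cite{pe}.
A C*-algebra with a nonzero type I ideal contains a nonzero positive element whose rank is at most one in every irreducible representation (\cite[Chapter 6]{pe}).

\begin{lemma}\label{rank}
Let a C*-algebra $A$ be the closure of an increasing union of C*-subalgebras $A_j$, and suppose that $A$ has a nonzero type I ideal.
Then some $A_j$ contains a nonzero positive element $b$ which has rank at most one in every irreducible representation of every $A_n$, $n\geq j$.
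\end{lemma}

\begin{proof}
Take $a$ as above with $\|a\|=1$, and a positive $b_0\in A_j$ with $\|a-b_0\|<1/4$.
Then $b=(b_0-1/2)_+$ is nonzero.
If $\pi$ is an irreducible representation of $A$, the range of $\pi(b)$ meets $\ker\pi(a)$ trivially, so $\pi(b)$ has rank at most one.
Every irreducible representation of $A_n$ is contained in the restriction of such a $\pi$ (\cite[2.10.2]{di}).
\end{proof}

Let $U$ be a compact open subgroup of a locally compact group $G$, with Haar measure $\mu(U)=1$, and let $p$ be the projection defined by $\chi_U$.
The vector $\chi_U\in L^2(G)$ defines a faithful normal state $\tau$ on $pL(G)p$, with $\tau(f)=f(1)$ for $f\in C_c(U\backslash G/U)$.
It is a trace if $G$ is unimodular, and it is faithful on $pC^*(G)p$ if $G$ is amenable.

\subsection{Finite groups}
We write $k(Y)$ for the number of conjugacy classes of a finite group $Y$.
We use the classification of finite simple groups, and its consequence that $\Out(S)$ is solvable of uniformly bounded derived length, and has order less than $|S|$, for every non-abelian finite simple group $S$.

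A \textbf{classical group} on a space $W$ of large dimension $d$ over $\mathbb{F}_q$ is a subgroup $Y\leq\PGaL(W)$ which contains the simple linear, unitary, symplectic or orthogonal group of $W$, and preserves its form up to scalars and field automorphisms.
Forms are nondegenerate outside the linear case.
An almost simple group whose socle is classical of large dimension has a subgroup of index at most two which is a classical group (\cite[Theorem 2.1.4]{kl}).
We also need the following results.

\begin{enumerate}[(F1)]
\item A primitive subgroup of $\Sym(a)$ not containing $\Alt(a)$ has order less than $4^a$ (\cite{ps}).
\item A finite subgroup $E$ of $\GL_N$ over any field has normal subgroups $E_2\leq E_1$ such that $E_1/E_2$ is a direct product of non-abelian simple groups, $E_2$ is solvable, and both $[E:E_1]$ and the derived length of $E_2$ are bounded in terms of $N$ (\cite[Theorem 0.2]{lpi}).
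\item A classical group satisfies $|Y|\geq q^{d^2/2-O(d)}$ and $k(Y)\leq q^{O(d)}$.
The second bound follows from \cite{lpy} and $k(Y)\leq[Y:S]k(S)$, where $S$ is the socle.
\item Let $E\leq\PGL_d(q)$ be irreducible, with $d$ large.
Then $E$ is imprimitive, or preserves a structure of vector space over a proper extension field, or is conjugate into $\PGL_d$ of a proper subfield, or preserves the factors of a nontrivial tensor decomposition, or has order $q^{O(d\log d)}$, or is almost simple.
This follows from Aschbacher's theorem (\cite{as}, \cite[Theorem 1.2.1]{kl}).
The order bound covers the classes $\mathcal{C}_6$ and $\mathcal{C}_7$.
\end{enumerate}

\subsection{Locally compact groups}
The type I property passes to quotients and to open subgroups (\cite[Section 6.E]{bh}).
Every locally compact group $G$ has a largest locally elliptic closed normal subgroup $\Rad(G)$.
It is characteristic, and $\Rad(G/\Rad(G))$ is trivial (\cite[Section 4.D]{ch}).

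The \textbf{elementary} groups form the smallest class containing the profinite and the discrete groups which is stable under closed subgroups, quotients, extensions and countable increasing unions of open subgroups.
Let $\Res(O)$ be the intersection of the open normal subgroups of a group $O$.
An elementary group $R$ has an ordinal-valued \textbf{decomposition rank} $\xi(R)$.
If $R\neq1$, then $\xi(\Res(O))<\xi(R)$ for every compactly generated open subgroup $O$ (\cite[Section 4]{we}).
If $O$ is compactly generated, then $O/\Res(O)$ has a compact open normal subgroup (\cite[Corollary 4.1]{cm}).

\begin{lemma}\label{cocompact}
Let $G$ be compactly generated and let $O$ be a closed cocompact normal subgroup.
If $O$ has a compact open normal subgroup, then so does $G$.
\end{lemma}

\begin{proof}
The normalizer in $G$ of a compact open normal subgroup of $O$ is open and contains $O$, so it has finite index.
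Dividing by the intersection of the conjugates, we may assume that $O$ is discrete.
Then $O$ is finitely generated, so it centralizes a compact open subgroup of $G$.
This subgroup again has finitely many conjugates, and we take their intersection.
\end{proof}

Fix a free ultrafilter $\omega$ on $\mathbb{N}$.
For a sequence of subgroups $R_n\leq G$, let $\lim R_n$ be the set of all limits along $\omega$ of sequences $r_n\in R_n$.
This is a closed subgroup, the Chabauty limit.
We call $(R_n)$ \textbf{full} if $\lim R_n=G$, and \textbf{null} if $\lim R_n=1$.
Let $V\leq K$ be compact open subgroups and let $C\subset G$ be compact.
For $\omega$-almost all $n$, a full sequence satisfies $(R_n\cap K)V=K$, and a null sequence satisfies $R_n\cap C\subset V$.

\section{Simple locally elliptic groups}
In this section $G$ is non-discrete, topologically simple and locally elliptic.
In particular it is neither abelian nor compact.
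Write $G$ as the union of compact open subgroups $K_1\leq K_2\leq\cdots$, and choose open normal subgroups $V_j\leq K_j$ which shrink to the identity.

We work with sequences indexed by $n$, and usually omit the index.
Assertions about them are meant for $\omega$-almost all $n$.
Limits and bounds are also taken along $\omega$.
Thus a bounded sequence of integers may be treated as constant.

\subsection{Approximations by finite groups}

\begin{lemma}\label{dich}
Let $B$ be a full sequence, and let $R$ and $R'$ be normal subgroups of $B$.
\begin{enumerate}[\rm(1)]
\item $R$ is full or null.
\item If $R\cap R'$ is null, then $R$ or $R'$ is null.
\item If $B/R$ has bounded order, or is solvable of bounded derived length, then $R$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed subgroup $\lim R$ is normalized by $\lim B=G$, which gives (1).
If $R$ and $R'$ are full, then $\lim(R\cap R')$ contains all commutators of $G$, which gives (2).
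If $B/R$ is abelian, then $\lim R$ contains all commutators, and the solvable case follows by induction.
If $|B/R|\leq c$, then among any $c+1$ elements of $G$ two are congruent modulo $\lim R$, so $R$ is not null.
\end{proof}

\begin{definition}
An \textbf{approximation} is a sequence of continuous surjective homomorphisms $\phi\colon A\to Y$, where $A$ is a full sequence of compact open subgroups of $G$, the groups $Y$ are finite, and $\ker\phi$ is null.
A subgroup of $Y$ is \textbf{full} or \textbf{null} if its inverse image is.
\end{definition}

We get a new approximation by restricting to the inverse image of a full subgroup of $Y$, or by dividing by a null normal subgroup.
By Lemma \ref{dich}, $|Y|\to\infty$, and a solvable normal subgroup of $Y$ of bounded derived length is null.

A \textbf{localization} of $\phi$ is its restriction to $A_n\cap K_{j(n)}$, where $j(n)\to\infty$.
It is an approximation onto its image.
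A subgroup of $Y$ is \textbf{ample} if it contains the image of a localization.
Intersecting with $K_{j(n)}$ does not change limits.
Hence ample subgroups are full, and whether a subgroup of $Y$ is null can be tested after passing to a localization or to an ample subgroup.
A \textbf{reduction} of $\phi$ is obtained by restricting to an ample subgroup and dividing by a null normal subgroup of it.
A reduction of a reduction is a reduction.

Given a sequence $t$ of positive numbers, call an approximation \textbf{$t$-slow} if its domain has a normal subgroup $D$ of index at most $t$ which is contained in each fixed identity neighbourhood of $G$.
This property survives restriction to full subgroups and division by null normal subgroups.

\begin{lemma}\label{slow}
Let $\phi\colon A\to Y$ be an approximation.
\begin{enumerate}[\rm(1)]
\item If $t\to\infty$, then $\phi$ has a $t$-slow localization with $\phi(D)\neq1$.
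\item If $\phi$ is $t$-slow, then $\phi(D)$ is null and contains every simple subgroup of $Y$ of order greater than $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $G$ is non-discrete, each fixed $j$ satisfies $\phi_n(A_n\cap V_j)\neq1$ and $[K_j:V_j]\leq t_n$ for almost all $n$.
Let $j(n)$ be the largest such $j\leq n$, and put $D_n=A_n\cap V_{j(n)}$.

(2) Every sequence of elements of $D$ tends to $1$, so $\lim(D\ker\phi)=\lim\ker\phi=1$.
The second claim holds because $\phi(D)$ is normal of index at most $t$.
\end{proof}

\begin{lemma}\label{linear}
There is no approximation with $Y\leq\GL_N(\Bbbk_n)$ for fields $\Bbbk_n$ and bounded $N$.
Consequently there is none with $Y\leq\PGaL_d(q)$ for bounded $d$, and none with $Y$ almost simple of Lie type and bounded rank.
\end{lemma}

\begin{proof}
The second sentence follows from the first by passing to $Y\cap\PGL_d(q)$ or to the socle, which are full by Lemma \ref{dich}(3).

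Suppose the first sentence fails.
We may take the fields algebraically closed.
Let $\Bbbk$ be their ultraproduct, and let $Z$ be the Zariski closure of $\prod_\omega Y_n$ in $\GL_N(\Bbbk)$.
Among all such approximations, choose one with $\dim Z$ minimal.

Closed subgroups and algebraic homomorphisms of $Z$ are given by finitely many polynomials.
By \L o\'s's theorem they induce subgroups and homomorphisms of almost all $Y_n$.
So by Lemma \ref{dich}(3) we may assume that $Z$ is connected.
Then $Z$ maps with solvable kernel onto a product of simple adjoint groups.
By Lemma \ref{dich}, the map onto one of the factors has null kernel in $Y$.
Thus we may assume that $Z$ is simple and adjoint.

Let $E$ be the image of a localization as in Lemma \ref{slow}(1).
Its ultraproduct is dense in $Z$ by minimality.
A nontrivial normal subgroup of a dense subgroup of $Z$ is dense.
So it is not solvable, and two such normal subgroups never commute.
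Apply this to the ultraproducts of the groups in (F2).
We find that $E_2=1$, that $E_1$ is simple, and that $E_1\cap\phi(D)\neq1$.
Hence the null subgroup $\phi(D)$ contains $E_1$ and has bounded index in $E$.
This contradicts Lemma \ref{dich}(3).
\end{proof}

\subsection{Multiplicities}
Put $U=K_1$ and fix a nontrivial irreducible representation $\sigma$ of $U$.
For an approximation $\phi\colon A\to Y$ we have $(A\cap U)\ker\sigma=U$ and $U\cap\ker\phi\leq\ker\sigma$.
So $\sigma$ defines an irreducible representation of $H:=\phi(A\cap U)$, which we also denote by $\sigma$.

\begin{definition}
Let $m$ be a positive integer.
The approximation is \textbf{$m$-tame} if all multiplicities in $\Ind_H^Y\sigma$ are at most $m$.
\end{definition}

\begin{lemma}\label{tame}
Let $\phi\colon A\to Y$ be $m$-tame.
\begin{enumerate}[\rm(1)]
\item Every reduction is $m$-tame.
The restriction to a subgroup of index two in $Y$ is $2m$-tame.
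\item $|H|^2\geq|Y|/(m^2k(Y))$.
\item Let $R\leq Y$ be null and normalized by $H$.
If $HR$ acts on a finite set $\Delta$, and $R$ has at most three orbits on $\Delta\times\Delta$, then $H$ has at most $3m$ orbits on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound $m$ passes to groups between $H$ and $Y$ by induction in stages, and clearly to quotients by null normal subgroups.
Ample subgroups contain $H$, so reductions are $m$-tame.
If $Y'$ is the kernel of a character $\varepsilon$ of order two, then $\Ind_{H\cap Y'}^Y\sigma$ is contained in $(1\oplus\varepsilon)\otimes\Ind_H^Y\sigma$.
This gives the second claim.

(2) Summing over the irreducible characters of $Y$, we get
\[
[Y:H]\leq m\sum\chi(1)\leq m\sqrt{k(Y)|Y|}.
\]

(3) Since $R$ is null, $\sigma$ is trivial on $H\cap R$ and extends to a representation $\tilde\sigma$ of $HR$.
Then $\Ind_H^{HR}\sigma=\tilde\sigma\otimes\C[HR/H]$.
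So the $H$-fixed vectors in any irreducible representation of $HR$ form a space of dimension at most $m$.
The representation $\C[\Delta]$ is a sum of at most three irreducible ones.
\end{proof}

The next lemma is our version of a Kegel cover.

\begin{lemma}\label{kegel}
If $\Ind_U^{K_n}\sigma$ is multiplicity-free for every $n$, then there is a $1$-tame approximation with $Y$ almost simple.
\end{lemma}

\begin{proof}
Let $R_n$ be an open normal subgroup of $K_n$ which is maximal subject to $R_n\cap U\leq\ker\sigma$.
Let $M_n/R_n$ be a minimal normal subgroup of $K_n/R_n$.
The sequence $R$ is not full, and $M$ meets the compact set $U\setminus\ker\sigma$.
So $R$ is null and $M$ is full.
By Lemma \ref{dich}(3), $M/R$ is not abelian, so it is a direct product of non-abelian simple groups.

In particular, we can fix compact open subgroups $P_0\lhd P$ of $G$, independent of $n$, with $P/P_0$ non-abelian simple.
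The group $M\cap P$ maps onto $P/P_0$, and $R\cap P$ maps trivially.
If two normal subgroups of $M\cap P$ map onto $P/P_0$, then so does their commutator, and hence their intersection.
Therefore there is a simple factor $S$ of $M/R$ such that the kernel $L$ of $M\to S$ satisfies $L\cap P\leq P_0$.
Then $L$ is not full, so it is null.

Let $A$ be the normalizer of $S$ in $K_n$, and let $\phi\colon A\to Y\leq\Aut(S)$ be given by conjugation.
Since $M\cap\ker\phi=L$, Lemma \ref{dich}(2) shows that $\phi$ is an approximation.

Let $\pi$ be an irreducible representation of $Y$ containing $\sigma$.
As $\sigma$ is nontrivial on $M\cap U$, the representation $\pi$ has no nonzero $S$-fixed vector.
So each constituent of $\pi\circ\phi|_M$ is nontrivial on $S$ and trivial on the other factors of $M/R$.
Hence $\pi\circ\phi|_M$ is disjoint from its conjugates by elements of $K_n\setminus A$, and $\Ind_A^{K_n}(\pi\circ\phi)$ is irreducible by Mackey's criterion.
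Its restriction to $U$ contains $\Ind_{A\cap U}^U(\pi\circ\phi)$.
By Frobenius reciprocity, $\sigma$ occurs only once in $\pi|_H$.
\end{proof}

\subsection{Alternating groups}

\begin{proposition}\label{alt}
There is no $m$-tame approximation with $\Alt(\Omega)\leq Y\leq\Sym(\Omega)$.
\end{proposition}

\begin{proof}
Suppose there is one.
Then $N:=|\Omega|\to\infty$.
Let $E\geq H$ be the image of a $(\log N)$-slow localization.
Since $k(Y)\leq e^{O(N)}$, Lemma \ref{tame}(2) gives
\begin{equation}\label{size}
\log|E|\geq(1/2-o(1))N\log N.
\end{equation}
We first show that $E$ is intransitive.

Assume that $E$ is transitive.
Choose a block, possibly $\Omega$ itself, of least size $a\geq3$, and let $b=N/a$ be the number of its translates.
Since $|E|\leq(a!)^b\,b!\leq a^NN^{N/3}$, inequality \eqref{size} gives $a\geq N^{1/7}$.
By minimality, the stabilizer of the block acts primitively either on its points or on a partition of it into pairs.
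Let $a'\in\{a,a/2\}$ be the degree of this primitive group.
It contains $\Alt(a')$, since otherwise (F1) gives $|E|\leq8^NN^{N/3}$, contrary to \eqref{size}.

Let $T$ be the kernel of the action of $E$ on the $b$ blocks.
Let $T_0$ be trivial if $a'=a$, and the kernel of the action of $E$ on the pairs otherwise.
Then $T_0$ is abelian, hence null.
The group $T/T_0$ embeds in $\Sym(a')^b$, and each coordinate projection is trivial or contains $\Alt(a')$.
So its derived subgroup is a subdirect product of copies of $\Alt(a')$, and hence a direct product of such copies.
This subgroup is null by Lemma \ref{slow}(2), so $T$ is null.

It follows that $b\to\infty$ and that $\sigma$ factors through the image of $H$ in $\Sym(b)$.
Choose an irreducible representation $\lambda$ of $\Sym(b)$ containing $\sigma$, and put
\[
\Pi=\Ind_{\Sym(a)\wr\Sym(b)}^{\Sym(N)}\lambda .
\]
The stabilizer of the partition in $Y$ maps onto $\Sym(b)$, and $Y$ is transitive on partitions of this shape.
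So $\Pi|_Y$ is contained in $\Ind_H^Y\sigma$, and $\Pi$ has multiplicities at most $m$.
By Young's rule, its constituents correspond to partitions of $N$ with at most $b$ parts.
Therefore
\begin{equation}\label{upper}
\langle\Pi,\Pi\rangle\leq m^2\binom{N+b}{b}\leq m^2(e(a+1))^b .
\end{equation}

The double cosets of $\Sym(a)\wr\Sym(b)$ are classified by the intersection matrices of pairs of partitions, up to permutations of rows and of columns.
These are the $b\times b$ matrices of nonnegative integers with row and column sums $a$.
Suppose all diagonal entries exceed $a/2$.
Then the common stabilizer permutes the blocks of both partitions in the same way, so the double coset contributes at least $1$ to Mackey's formula for $\langle\Pi,\Pi\rangle$.
Each double coset corresponds to at most $b!\leq a^{7b}$ such matrices.

For $i\in\mathbb{Z}/b\mathbb{Z}$ and $1\leq l\leq9$, put an arbitrary integer from $[0,a/40]$ in both positions $(i,i+l)$ and $(i+l,i)$.
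Put zero in the other off-diagonal positions, and fill the diagonal so that the rows sum to $a$.
This gives at least $(a/40)^{9b}$ matrices of the required kind.
Hence $\langle\Pi,\Pi\rangle\geq(a^2/40^9)^b$, which contradicts \eqref{upper} as $a\to\infty$.

Thus $E$ preserves a nonempty proper subset of $\Omega$.
The stabilizer of this subset in $Y$ is ample.
By Lemma \ref{dich}(2), it acts with null kernel on the subset or on its complement.
Call that set $\Omega_1$.
We obtain an $m$-tame reduction whose target lies between $\Alt(\Omega_1)$ and $\Sym(\Omega_1)$.

Repeating this $s=3m+1$ times gives sets $\Omega\supsetneq\Omega_1\supsetneq\cdots\supsetneq\Omega_s$ preserved by an ample subgroup, which acts on $\Omega_s$ with null kernel.
So $R=\Alt(\Omega\setminus\Omega_s)$ is null.
It is $2$-transitive on $\Omega\setminus\Omega_s$, where $H$ has at least $s$ orbits.
This contradicts Lemma \ref{tame}(3).
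\end{proof}

\subsection{Classical groups}

\begin{lemma}\label{irred}
There is no $o(d)$-slow approximation onto irreducible groups $E\leq\PGaL_d(q)$ such that $d\to\infty$ and
\[
\beta:=\lim\frac{\log|E|}{d^2\log q}>0 .
\]
\end{lemma}

\begin{proof}
We always have $\beta\leq1$.
If such approximations exist, choose one for which $\beta$ is more than half the supremum of the possible values.
It is then impossible to construct one with value at least $2\beta$.

First, $E$ has no reducible full normal subgroup $E_0\leq\PGL_d(q)$ of index $q^{o(d^2)}$.
Indeed, by Clifford's theorem the space would be a direct sum of $b\geq2$ translates $W_i$ of an irreducible $E_0$-subspace.
The images $E_i$ of $E_0$ in $\PGL(W_i)$ have equal order, and $E_0\to\prod E_i$ has abelian kernel of order at most $q^b$.
So $|E_0|\leq q^b|E_1|^b\leq q^{b+d^2/b}$, and $b$ is bounded.
By Lemma \ref{dich}, some map $E_0\to E_i$ has null kernel.
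This gives an approximation with value at least $b\beta$.

In particular $E\cap\PGL_d(q)$ is irreducible, and we may replace $E$ by it.
We go through the cases of (F4).

If $E$ is imprimitive with $b$ summands, then $|E|\leq b!\,q^{d^2/b}$, so $b$ is bounded.
The kernel of the action on the summands is excluded by the argument above.

If $E$ preserves an $\mathbb{F}_{q^r}$-structure with $r\geq2$, then $|E|\leq rq^{d^2/r}$, so $r$ is bounded.
The map $E\to\PGaL_{d/r}(q^r)$ has cyclic kernel of order at most $q^r$, and gives the value $r\beta$.
If $E$ is defined over a proper subfield, working over that subfield gives a value at least $2\beta$.

If $E\leq\PGL_a(q)\times\PGL_b(q)$ with $d=ab$ and $2\leq a\leq b$, then $|E|\leq q^{2b^2}$, so $a$ is bounded.
The first projection cannot have null kernel, by Lemma \ref{linear}.
So the second does, and it gives the value $a^2\beta$.

The case $|E|\leq q^{O(d\log d)}$ contradicts $\beta>0$.
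Finally, if $E$ is almost simple, its socle has order at least $|E|^{1/2}>d$.
It is null by Lemma \ref{slow}(2) and full by Lemma \ref{dich}(3), which is absurd.
\end{proof}

\begin{proposition}\label{classical}
There is no $m$-tame approximation onto classical groups $Y$ on spaces $W$ with $d=\dim W\to\infty$.
\end{proposition}

\begin{proof}
Suppose there is one, and let $E\geq H$ be the image of a $(\log d)$-slow localization.
By (F3) and Lemma \ref{tame}(2), $|E|\geq q^{d^2/5}$.
So $E$ is reducible by Lemma \ref{irred}.
Let $X$ be a minimal nonzero $E$-invariant subspace.
Its stabilizer $L$ in $Y$ is ample.
By minimality, one of the following cases holds, and in each we single out one or two sections of $W$.
\begin{itemize}
\item There is no form. Take $X$ and $W/X$.
\item $X$ is nondegenerate. Take $X$ and $X^\perp$.
\item $X$ is totally singular. Take $X$, with no form, and $X^\perp/X$.
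\item $W$ is orthogonal in characteristic two and $X$ is a nonsingular line. Take the symplectic space $X^\perp/X$.
\end{itemize}
The kernel of the action of $L$ on the projective spaces of these sections is solvable of bounded derived length.
So $L$ acts with null kernel on the projective space of one section $W'$, and $\dim W'\to\infty$ by Lemma \ref{linear}.
The image of $L$ is a classical group on $W'$ (\cite[Section 4.1]{kl}).
We have found an $m$-tame reduction of the same kind, and can repeat the process indefinitely.

The type of the group can only change to linear, or from orthogonal to symplectic.
After discarding finitely many steps, we may assume that it never changes.
Perform $s$ steps, where $s$ is a constant much larger than $m$.

In the linear case we obtain subspaces $X\subset X'$ of $W$.
Their common stabilizer is ample, and its kernel $R$ on the projective space of $X'/X$ is null.
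The group $H$ has at least $s/2$ composition factors on $X$ or on $W/X'$, and hence at least $s/2$ orbits on the points of the corresponding projective space.
On these points $R$ is $2$-transitive, since it contains the image of $\SL(X)\times\SL(W/X')$.
This contradicts Lemma \ref{tame}(3).

In the other cases, each step passes to $X^\perp/(X\cap X^\perp)$ for a nonzero subspace $X$ which is nondegenerate or totally singular.
Taking successive sums of the inverse images of these subspaces, we get a chain $0\neq X_1\subsetneq\cdots\subsetneq X_s$ in $W$ preserved by an ample subgroup.
Here $X_0:=X_s\cap X_s^\perp$ is totally singular, and the final section is $X_s^\perp/X_0$.
The stabilizer of $X_s$ acts on the projective space of this section with null kernel $R$.

The group $H$ has at least $s/2$ composition factors on $X_0$ or on $X_s/X_0$.
There is an orthogonal decomposition
\[
W\cong(X_0\oplus X_0^*)\perp(X_s/X_0)\perp(X_s^\perp/X_0).
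\]
In the first case it shows that $R$ induces at least $\mathrm{PSL}(X_0)$ on the points of $X_0$, and we conclude as before.
In the second case it shows that $R$ induces at least the simple classical group of $X_s/X_0$, which has three orbits on pairs of singular points.
Every three-dimensional subspace contains a singular point.
So a composition series of $X_s/X_0$ gains a singular point in every three steps, and $H$ has at least $\lfloor s/6\rfloor$ orbits on singular points.
This again contradicts Lemma \ref{tame}(3).
\end{proof}

\section{Proof of Theorems}
\subsection{Proof of Theorem \ref{B}}
If $G$ is discrete, then it is amenable and all its nontrivial conjugacy classes are infinite.
So every nonzero ideal of $C^*(G)$ is weakly dense in the II$_1$ factor $L(G)$, and is not of type I.

Let $G$ be non-discrete, and suppose that $C^*(G)$ has a nonzero type I ideal.
Apply Lemma \ref{rank} to the subalgebras $C^*(K_j)$, and choose an irreducible representation $\sigma$ of $K_j$ with $\sigma(b)\neq0$.
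Then $\Ind_{K_j}^{K_n}\sigma$ is multiplicity-free for all $n\geq j$.
If $\sigma$ is trivial, replace it by a nontrivial constituent of $\Ind_{K_j}^{K_{j'}}\sigma$ for some $K_{j'}\neq K_j$, which has the same property.
After renumbering, Lemma \ref{kegel} gives a $1$-tame approximation by almost simple groups, whose orders tend to infinity.

By the classification and Lemma \ref{linear}, the socles are alternating, or classical of dimension tending to infinity.
The first case contradicts Proposition \ref{alt}.
In the second, a subgroup of index at most two gives a $2$-tame approximation by classical groups, contradicting Proposition \ref{classical}.
\qed

\begin{remark}
The group $\ogr$ satisfies the hypotheses.
It is a union of compact open subgroups $K_n$ mapping onto the symmetric groups of the levels of a rooted tree, with kernels shrinking to the identity.
A nontrivial normal subgroup covers the alternating group of level $n+1$ for all large $n$.
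It therefore covers the symmetric group of level $n$, and is dense.
\end{remark}

\subsection{Proof of Theorem \ref{A}}
Say that a group has \textbf{property (P)} if $\Rad(L)$ is open in $L$ for every compactly generated open subgroup $L$.
This property passes to quotients.

\begin{lemma}\label{abelian}
Let $N$ be of type I, with property \textup{(P)} and $\Rad(N)=1$.
Then $N$ has a cocompact normal subgroup which is discrete, torsion-free and abelian.
\end{lemma}

\begin{proof}
Write $N$ as an increasing union of compactly generated open subgroups $L_n$ containing a compact open subgroup $U$, and put $R_n=\Rad(L_n)$.
Since $R_n\cap L_j\leq R_j$ for $n\geq j$, the normal subgroup $\lim R_n$ is locally elliptic.
So $(R_n)$ is null.

By Thoma's theorem, the finitely generated group $\Gamma_n=L_n/R_n$ is virtually abelian, so $L_n$ is amenable.
As $\Gamma_n$ has no nontrivial finite normal subgroup, it has a free abelian normal subgroup $\Lambda_n$ on which the finite group $F_n=\Gamma_n/\Lambda_n$ acts faithfully.
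Let $U_n$ be the image of $U$ in $\Gamma_n$.

Take $p$ and $\tau$ as in Section 2.1.
For a character $\chi$ of $\Lambda_n$, regard $\rho_\chi=\Ind_{\Lambda_n}^{\Gamma_n}\chi$ as a representation of $L_n$.
It is irreducible for almost every $\chi$.
Define a state on $pC^*(L_n)p$ by
\[
\tau_n(x)=\frac{|U_n|}{|F_n|}\int\Tr\rho_\chi(x)\,d\chi .
\]
For $f\in C_c(U\backslash L_j/U)$ and $n\geq j$ we have $\tau_n(f)=\mu(U\cap R_n)^{-1}\int_{R_n}f\,d\mu$, which equals $f(1)$ for almost all $n$.
So $\tau_n$ tends pointwise to the faithful state $\tau$ on $pC^*(L_j)p$.
Lemma \ref{rank}, applied to $pC^*(N)p$, gives an element $b$ with
\[
0<\tau(b)=\lim\tau_n(b)\leq\|b\|\lim|U_n|/|F_n| .
\]

Let $\tilde\Lambda_n\leq L_n$ be the inverse image of $\Lambda_n$.
We have shown that $[L_n:U\tilde\Lambda_n]=|F_n|/|U_n|$ is bounded, say by $c$.
The subgroup $\Lambda=\lim\tilde\Lambda_n$ is normal, and it is abelian because $(R_n)$ is null.
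Among any $c+1$ elements of $N$, two are congruent modulo $U\tilde\Lambda_n$ for almost all $n$, and hence modulo $U\Lambda$.
So $\Lambda$ is cocompact.
Finally $\Rad(\Lambda)=1$, so $\Lambda$ is discrete and torsion-free.
\end{proof}

\begin{lemma}\label{step}
Let $G$ be compactly generated and of type I.
If an open normal subgroup $N$ has property \textup{(P)}, then $\Rad(G)$ is open.
\end{lemma}

\begin{proof}
We may assume that $\Rad(N)=1$.
Take $\Lambda$ from Lemma \ref{abelian}, and let $A$ be its centralizer in $N$.
Then $\Rad(A)=1$.
A compact open subgroup of $A$ has finitely many $A$-conjugates, so $A$ is discrete.
Its centre has finite index, so its derived subgroup is finite by Schur's theorem.
Thus $A$ is abelian and torsion-free.

The elements of $A$ have finite $N$-conjugacy classes.
Conversely, an element with finite class centralizes a finite index subgroup of $\Lambda$, and hence $\Lambda$.
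So $A$ is characteristic in $N$ and normal in $G$.
Conjugation preserves the covolume of $A$ in $N$, so $G$ is unimodular.
The centralizer $C$ of $A$ in $G$ is discrete, since $C\cap N=A$.
By Lemma \ref{cocompact}, it suffices to show that $G/NC$ is finite.

Suppose not.
This quotient is finitely generated and, by Thoma's theorem, virtually abelian.
So some $g\in G$ has infinite order modulo $NC$.
Almost every character $\chi$ of $A$ is injective, and then its stabilizer in $G$ is $C$.
The group $N$ acts on $\hat A$ through the compact group $N/A$.
It follows that $g$ is an aperiodic measure-preserving transformation of the standard probability space $\hat A/N$.

Take $U\leq N$, $p$ and $\tau$ as in Section 2.1.
The regular representation of $N$ is the direct integral of the representations $\Ind_A^N\chi$.
Almost all of these are irreducible, and they have nonzero $U$-fixed vectors because $U\cap A=1$.
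So $p$ has central support $1$ in $L(N)$.
A measurable set $E\subset\hat A/N$ defines a projection $e_E\in L(A)$ which is central in $L(N)$, and $\tau(pe_E)$ is the measure of $E$.
In $L(G)$, the central support of $pe_E$ is that of $e_E$, so it does not change when $E$ is replaced by $gE$.

For every $k$, Rokhlin's lemma now gives $k$ orthogonal projections in $pL(G)p$ with a common central support $z_k$ satisfying $\tau(z_k)>1-1/k$.
A summand of type I$_l$ with $l<k$ is orthogonal to $z_k$.
So the finite von Neumann algebra $pL(G)p$ has no nonzero type I summand, a contradiction.
\end{proof}

We claim that a type I group $G$ with an elementary closed cocompact normal subgroup $R$ has property (P).
We use induction on $\xi(R)$, the case $R=1$ being clear.
Let $L\leq G$ be open and compactly generated.
Then $O=L\cap R$ is cocompact in $L$, so it is compactly generated.
By Lemma \ref{cocompact}, $L/\Res(O)$ has a compact open normal subgroup $N/\Res(O)$.
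The open subgroup $N$ is of type I and $\xi(\Res(O))<\xi(R)$, so $N$ has property (P).
By Lemma \ref{step}, $\Rad(L)$ is open, which proves the claim.

Now let $G$ be infinite, topologically simple, elementary and of type I.
By the claim it has property (P), and by Theorem \ref{B} we have $\Rad(G)=1$.
The normal subgroup given by Lemma \ref{abelian} is trivial or equal to $G$.
So $G$ is an infinite profinite group or an infinite discrete abelian group.
Neither is topologically simple.
\qed

\subsection{Proof of Theorem \ref{C}}
We construct finite groups $X_n$, starting with $X_0=1$.
Embed $X_{n-1}$ as a proper subgroup of a non-abelian finite simple group $S_n$.
Let $I_n=S_n/X_{n-1}$, with base point $o$, and let $f_n=2^{n+2}$.
Put
\[
B_n=\Alt(f_n)^{I_n},\qquad X_n=B_n\rtimes S_n,
\]
and let $N_n$ consist of those $x\in B_n$ with $x_o\in\Alt(f_n-1)$.
The group $X_{n-1}$ normalizes $N_n$, so there is a projection $N_nX_{n-1}\to X_{n-1}$.
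Let $K_j$ be the inverse limit over $n>j$ of the groups $N_nN_{n-1}\cdots N_{j+1}X_j$, and let $V_j$ be the kernel of $K_j\to X_j$.
Then $K_{j-1}$ and $V_{j-1}$ are the inverse images in $K_j$ of $N_jX_{j-1}$ and $N_j$.
The union $G=\bigcup K_j$ is an infinite locally elliptic group, in which the $V_j$ form a base at the identity.

Let $g\neq1$.
For large $n$ we have $g\in K_{n-1}\setminus V_{n-1}$, so the image of $g$ in $X_n$ lies outside $B_n$.
A normal subgroup of $X_n$ not contained in $B_n$ maps onto $S_n$.
By taking double commutators with a coordinate which it moves, we see that it contains $B_n$.
So the normal closure of $g$ in $K_n$ maps onto $K_n/V_n$ for all large $n$, and $G$ is topologically simple.

Write $p_V$ for the averaging projection of a compact subgroup $V$.
Since $\Alt(f_n)$ is $2$-transitive, $e_n=p_{N_n}-p_{B_n}$ is a minimal projection of $\C[B_n]$.
The corresponding representation is nontrivial only at the coordinate $o$.
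Hence $e_n$ commutes with $X_{n-1}$, and its conjugates by $S_n\setminus X_{n-1}$ lie in other blocks of $\C[B_n]$.
It follows that $e_n\C[X_n]e_n=\C[X_{n-1}]e_n$.

Identify $\C[X_n]$ with $p_{V_n}L(K_n)\subset L(G)$, and let $\Tr$ be the Plancherel trace.
Then $e_n\leq p_{V_{n-1}}$, the projection $e_n$ commutes with $L(K_{n-1})$, and
\begin{align*}
e_nL(K_n)e_n&=L(K_{n-1})e_n,\\
\Tr(xe_n)&=(1-f_n^{-1})\Tr(xp_{V_{n-1}})\qquad(x\in L(K_{n-1})).
\end{align*}
The $e_n$ commute, so $z_j=\prod_{n>j}e_n$ is an increasing sequence of projections with $z_j\leq p_{V_j}$.
The first identity gives $z_jL(K_n)z_j=L(K_j)z_j$ for all $n>j$.
So $z_jL(G)z_j=L(K_j)z_j$ is finite-dimensional.
The second identity gives, for $j\geq i$,
\[
\Tr(p_{V_i}z_j)=\Tr(p_{V_i})\prod_{n>j}(1-f_n^{-1}),
\]
which tends to $\Tr(p_{V_i})$ as $j\to\infty$.
Thus $\sup z_j\geq p_{V_i}$ for every $i$, and $\sup z_j=1$.
Each $z_j$ is a finite sum of minimal projections of $L(G)$, so $L(G)$ is a direct sum of type I factors.
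\qed

\end{document}
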